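# Selection of mean field equilibria by large population games: an equal-area criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study open-loop Nash equilibria of $N$-player stochastic differential games with interaction through states and controls, on an arbitrary horizon, when the mean field game may have many equilibria. To each mean field equilibrium we attach a one-dimensional action. If the zero path minimizes this action, with a quadratic margin, then the Nash equilibria converge to that equilibrium at the rate of empirical measures and concentrate exponentially. No potential, order structure or master equation is needed. The criterion is sharp, and it contains a form of risk dominance with the optimal threshold $1/2$. The proof dominates the forward-backward particle system by a scalar viscous Burgers equation.

## 1. Introduction

This paper asks which solution of a mean field game describes the game with many players. Player $i\in\{1,\dots,N\}$ controls
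$$X^i_t=X^i_0+\int_0^t\alpha^i_s\,ds+\sigma W^i_t \tag{1.1}$$
and minimizes
$$J^i(\alpha)=E\Big[\int_0^T\Big(\tfrac12|\alpha^i_t|^2+f(X^i_t,\xi^{N,-i}_t)\Big)dt+g(X^i_T,\mu^{N,-i}_T)\Big]. \tag{1.2}$$
Here $\xi^{N,-i}_t$ is the empirical law of the states and controls of the other players, and $\mu^{N,-i}_t$ is its first marginal.

Laurière and Tangpi [17] proved quantitative convergence of the Nash equilibria of games of controls, for short horizons or under monotonicity. Outside these regimes the limit game often has several equilibria, whereas the noise leaves the $N$-player game with at most one. The finite game therefore makes a selection. This selection has been identified in special potential games. For general games, Daudin, Jackson and Seeger [5] observe that it is not even clear what to conjecture.

### 1.1. Main results: informal statements and method

Take $f=0$ for the moment and fix a mean field equilibrium. Let $\varphi(r)$ bound the outward push that the terminal cost exerts on a population displaced from this equilibrium by a distance $r$. The usual contraction and monotonicity arguments need $T\varphi(r)<r$ for every $r>0$, and this excludes all other equilibria. We show that it suffices to have the inequality *on average*:
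$$\int_0^rT\varphi(s)\,ds\le(1-c)\int_0^r s\,ds\qquad\text{for some }c>0\text{ and all }r>0. \tag{1.3}$$
Condition (1.3) allows any number of other equilibria. The Nash equilibria ignore them and converge to the given one, at the same rate as in the uniqueness regime. If the left side of (1.3) exceeds $r^2/2$ for some $r$, convergence can fail.

The proof has three steps.

1. The maximum principle turns a Nash equilibrium into a forward-backward particle system.
2. We couple this system with an auxiliary population, the *guide*, whose noise is removed in finitely many directions. The empirical measure of the guide then has no large deviations, and the distance between the two populations has volatility exactly $\sigma/\sqrt N$.
3. The radial velocity of the players relative to the guide is bounded by the solution of a one-dimensional Burgers equation with viscosity $\sigma^2/N$. Condition (1.3) is the equal-area rule that keeps the shocks of this equation away from the origin.

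The comparison in step 3 has a Gronwall constant that is exponential in $N$. Events of exponentially small probability therefore cannot be discarded, which is why independent copies of the equilibrium do not serve as a guide.

### 1.2. Literature review

Rates of convergence are known when the limit equilibrium is unique. They come from the master equation [2] or from forward-backward propagation of chaos [17], which was developed under displacement monotonicity in [13, 14]. Without uniqueness, compactness arguments show that limit points are weak equilibria [8, 10, 16], but do not say which ones.

Selection was first proved for a two-state model [3] and a scalar linear-quadratic model [7], where the limit is given by the entropy solution of a conservation law. Cecchin and Dianetti [4] treat linear-quadratic potential games. The closest result is [5], which proves selection of the potential minimizer, with a rate, for submodular potential games and generic initial laws. To our knowledge, Theorem 1 is the first selection theorem that assumes no potential, no order and no finite-dimensional reduction.

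The threshold $1/2$ is that of risk dominance [11, 18]. Selection by a majorizing potential appears for finite games in [19, 20], and selection by the direction of a travelling front in [12]. Our technique borrows radial comparison from [1, 15], distance functions as barriers for fronts from [9], control with a guide from [21], and the removal of noise to enforce a constraint almost surely from [22].

### 1.3. Organization of the paper

Section 2 states the results and Section 3 gives the maximum principle. Section 4 proves the main estimate for particle systems. Section 5 returns to the game.

## 2. Main results: formal statements

Fix $T,\sigma>0$ and $\mu_0\in\mathcal P_2(\mathbb R^d)$. Let $(X_0^i)$ be i.i.d. with law $\mu_0$, and let $(W^i)$ be independent Brownian motions, independent of $(X_0^i)$. The completed filtration generated by the first $N\ge2$ pairs $(X^i_0,W^i)$ is $(\mathcal F^N_t)$.

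For $x,y\in(\mathbb R^d)^N$ put
$$\langle x,y\rangle=\frac1N\sum_i x^i\cdot y^i,\qquad \|x\|^2=\langle x,x\rangle,\qquad L^N(x)=\frac1N\sum_i\delta_{x^i}.$$
We write $L^{N,-i}(x)$ for the empirical measure without $x^i$, $\mathcal L$ for laws, $m(\mu)$ for the mean of $\mu$, and $\mathcal W_2$ for the Wasserstein distance. A constant $C$ never depends on $N$.

### 2.1. The $N$-player game

Controls are square integrable, $\mathbb R^d$-valued and $(\mathcal F_t^N)$-progressive. A profile is a Nash equilibrium if no player can lower (1.2) by changing her own control process. We assume throughout:

**(A)** The functions $f:\mathbb R^d\times\mathcal P_2(\mathbb R^{2d})\to\mathbb R$ and $g:\mathbb R^d\times\mathcal P_2(\mathbb R^d)\to\mathbb R$ are continuous, of at most quadratic growth, and differentiable in $x$. The gradients $F=\partial_xf$ and $G=\partial_xg$ are bounded, and Lipschitz in $x$ and in $\mathcal W_2$.

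### 2.2. The mean field game

A mean field equilibrium is a control $\bar\alpha$, adapted to $(X_0^1,W^1)$ and with state $\bar X$, that minimizes (1.2) when the empirical measures are replaced by the fixed flows
$$\xi_t=\mathcal L(\bar X_t,\bar\alpha_t),\qquad \mu_t=\mathcal L(\bar X_t).$$
Let $(\bar X^i,\bar\alpha^i)$ be its copy driven by $(X^i_0,W^i)$, and set
$$\varrho_N=\frac1N+\sup_{t\le T}E\,\mathcal W_2^2\Big(\frac1N\sum_i\delta_{(\bar X^i_t,\bar\alpha^i_t)},\ \xi_t\Big).$$
Then $\varrho_N\to0$. If $\mu_0$ has a moment of order larger than $4$, then by [23, Theorem 1] $\varrho_N$ is $O(N^{-1/2})$ for $d=1$, $O(N^{-1/2}\log N)$ for $d=2$, and $O(N^{-1/d})$ for $d\ge3$.

**Definition.** The equilibrium is *dominant* if there are $\lambda\ge0$, $c_0>0$ and continuous functions $\varphi,\psi:[0,\infty)\to\mathbb R$ for which (D1) and (D2) hold. The functions must vanish at $0$, be differentiable at $0$, and be nonnegative if $\lambda>0$.

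**(D1)** For every $t$ and all square integrable $(X,A,Z,V)$ with $(X,A)\sim\xi_t$, writing $r=E[|Z|^2]^{1/2}$,
$$E\big[Z\cdot\big(F(X+Z,\mathcal L(X+Z,A+V))-F(X,\xi_t)\big)\big]\ge-r\big(\psi(r)+\lambda E[|V|^2]^{1/2}\big),$$
and, when $t=T$,
$$E\big[Z\cdot\big(G(X+Z,\mathcal L(X+Z))-G(X,\mu_T)\big)\big]\ge-r\varphi(r).$$

**(D2)** Let $\Phi,\Psi$ be the primitives of $\varphi,\psi$ vanishing at $0$. Every nonnegative $r\in H^1(0,T)$ with $r_0=0$ satisfies
$$\mathcal I(r):=\int_0^Te^{\lambda t}\Big(\tfrac12\dot r_t^2-\Psi(r_t)-\tfrac{\lambda^2}8r_t^2\Big)dt-e^{\lambda T}\Phi(r_T)\ \ge\ c_0\int_0^T\dot r_t^2\,dt .$$

Condition (D1) only names moduli of displacement monotonicity at the equilibrium; under (A), linear moduli always exist. The substantive hypothesis is (D2). When $\psi=0$ and $\lambda=0$ it is (1.3).

**Theorem 1.** *Let $\bar\alpha$ be a dominant mean field equilibrium, and let $\alpha$ be a Nash equilibrium of the $N$-player game. Then for every $i$,*
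$$\sup_{t\le T}E|\alpha^i_t-\bar\alpha^i_t|^2+E\sup_{t\le T}|X^i_t-\bar X^i_t|^2\le C\varrho_N. \tag{2.1}$$
*For every $\rho>0$ there are $\gamma,c,C>0$, independent of $N$, such that*
$$P\Big(\sup_{t\le T}\|X_t-\bar X_t\|>\rho\Big)\le Ce^{-cN}+P\big(\mathcal W_2(L^N(X_0),\mu_0)>\gamma\big). \tag{2.2}$$
*Moreover:*

*(a) At most one mean field equilibrium is dominant.*

*(b) If $f$ and $g$ are convex in $x$, a Nash equilibrium exists and is unique for every $N$.*

*(c) Suppose each player's costs are perturbed so that their $x$-gradients change by at most $\kappa\le1$. Then every Nash equilibrium satisfies $\sup_tE\|\alpha_t-\bar\alpha_t\|^2\le C(\varrho_N+\kappa^2)$.*

The following special case is easy to check.

**Corollary 2 (risk dominance).** *Let $f=0$, and let $\bar\alpha$ be an equilibrium with $g(\cdot,\mu_T)$ convex. Suppose that*
$$\sup_x|G(x,\mu)-G(x,\mu_T)|\le\varphi(\mathcal W_2(\mu,\mu_T))\qquad\text{for all }\mu,$$
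*where $\varphi$ is continuous, nondecreasing, differentiable at $0$, vanishes at $0$ and satisfies (1.3). Then $\bar\alpha$ is dominant.*

*In particular, $\bar\alpha$ is dominant if the left side is at most $K$ for all $\mu$ and vanishes for $\mathcal W_2(\mu,\mu_T)\le\rho$, where $\rho>KT/2$.*

For example, let $m(\mu_0)=0$ and $g(x,\mu)=-x\cdot b(m(\mu))$. Here $b$ is any Lipschitz vector field with $|b|\le K$ that vanishes on $\{|z|\le\rho\}$. Equilibria correspond to solutions of $z=Tb(z)$. If $KT/2<\rho<KT$, these solutions can include any prescribed compact subset of $\{\rho<|z|\le KT\}$, and $b$ need not be a gradient or preserve an order. The Nash equilibria still converge to $\bar\alpha=0$.

The margin in (D2) also permits interaction through the controls. For small $\lambda$ one may add the running cost $-\lambda x\cdot b_1(\text{mean control})$, with $b_1$ bounded and $1$-Lipschitz and $b_1(0)=0$.

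Apart from the borderline case, (D2) cannot be weakened.

**Theorem 3 (sharpness).** *Let $\lambda=0$, and let $\varphi,\psi$ be bounded, Lipschitz, nondecreasing and zero at $0$. Suppose $\mathcal I(r)<0$ for some path $r$ as in (D2). Extend $\varphi,\psi$ by zero to $(-\infty,0)$, and take*
$$d=1,\quad \mu_0=\delta_0,\quad g(x,\mu)=-x\varphi(m(\mu)),\quad f(x,\xi)=-x\psi(m(\mu)),$$
*where $\mu$ is the first marginal of $\xi$. Then $\bar\alpha=0$ is an equilibrium satisfying (D1). Yet for some $\rho>0$ the unique Nash equilibria satisfy*
$$P\Big(\sup_{t\le T}\frac1N\sum_iX^i_t\ge\rho\Big)\to1 .$$

Take $\psi=0$, let $\varphi$ rise steeply from $0$ to $K$ just beyond a radius $\rho<KT/2$, and test with $r_t=Kt$. This shows that the constant $1/2$ in Corollary 2 is optimal.

Finally we compare dominance with minimization of a potential. A game is *potential* if $f$ does not depend on the controls and $F,G$ are the Lions derivatives of functions $\mathscr F,\mathscr G$. Its potential is
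$$\mathscr J(\alpha)=E\int_0^T\tfrac12|\alpha_t|^2dt+\int_0^T\mathscr F(\mathcal L(X_t))\,dt+\mathscr G(\mathcal L(X_T)).$$

**Proposition 4.** *(a) In a potential game, an equilibrium that is dominant with $\lambda=0$ is the unique minimizer of $\mathscr J$.*

*(b) Minimizers lack the robustness in Theorem 1(c). There is a potential game with the following property. Whenever $\kappa_N\to0$ and $\sqrt N\kappa_N\to\infty$, some $O(\kappa_N)$ perturbation of $G$ makes the unique Nash equilibria converge to an equilibrium that does not minimize $\mathscr J$.*

**Remark on the assumptions.** With linear $\varphi$ and $\psi$, dominance is a semi-monotonicity condition of the kind used in [13, 14]. It holds for every equilibrium when $T$ is small. The new range is that of nonlinear moduli.

Our dynamics are less general than those of [17]: the Hamiltonian is quadratic and $F,G$ are bounded. Closed-loop equilibria are not treated. A game need not have a dominant equilibrium. In particular, Theorem 1 and Proposition 4(a) confirm the selection conjecture of [5] for dominant equilibria, but do not settle it in general.

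## 3. Pontryagin's maximum principle

For $x,y\in(\mathbb R^d)^N$ put
$$\mathbf G^i(x)=G(x^i,L^{N,-i}(x)),\qquad \mathbf F^i(x,y)=F(x^i,L^{N,-i}(x,y)).$$

**Proposition 5.** *Every Nash equilibrium satisfies*
$$\alpha_t=-E\Big[\mathbf G(X_T)+\int_t^T\mathbf F(X_s,\alpha_s)\,ds\,\Big|\,\mathcal F^N_t\Big]. \tag{3.1}$$
*The system (1.1), (3.1) has exactly one solution, and this solution is a Nash equilibrium if $f,g$ are convex in $x$. Every mean field equilibrium satisfies*
$$\bar\alpha_t=-E\Big[G(\bar X_T,\mu_T)+\int_t^TF(\bar X_s,\xi_s)\,ds\,\Big|\,\mathcal F^1_t\Big]. \tag{3.2}$$

*Proof.* A deviation of player $i$ does not change the other players' states or controls. Hence the derivative of $J^i$ in a direction $\beta$ is
$$E\int_0^T\beta_t\cdot\Big(\alpha^i_t+\mathbf G^i(X_T)+\int_t^T\mathbf F^i(X_s,\alpha_s)\,ds\Big)dt.$$
This gives (3.1), and its sufficiency under convexity. The same computation gives (3.2).

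Solutions of (3.1) are bounded, so the forward drift may be truncated. A Markovian forward-backward SDE with bounded Lipschitz coefficients and a constant invertible diffusion matrix has a unique solution on every horizon [6, Theorem 2.6]. ∎

We always use continuous versions of $\alpha$ and $\bar\alpha$. In particular, $t\mapsto\xi_t$ is $\mathcal W_2$-continuous.

## 4. Quantitative propagation of chaos without uniqueness

Let $(X,\alpha)$ satisfy (1.1) and
$$\alpha_t=-E\Big[\mathbf G(X_T)+\vartheta_T+\int_t^T\big(\mathbf F(X_s,\alpha_s)+\vartheta_s\big)ds\,\Big|\,\mathcal F^N_t\Big], \tag{4.1}$$
where $\vartheta$ is any progressive process with $\|\vartheta_t\|\le\kappa\le1$. Then
$$\|\alpha_t\|\le R:=\|G\|_\infty+T\|F\|_\infty+1+T.$$
We write $\varepsilon=\sigma^2/N$. The *drift* of an Itô process means its $dt$-coefficient.

**Theorem 6.** *Let $(\bar X,\bar\alpha)$ solve (3.2) and satisfy (D1) and (D2).*

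*(i) For each $\rho>0$ there are $\gamma,c,C,\kappa_0>0$ such that, for all $N$ and all $\kappa\le\kappa_0$,*
$$P\Big(\sup_t\|X_t-\bar X_t\|>\rho,\ \ \mathcal W_2(L^N(X_0),\mu_0)\le\gamma\Big)\le Ce^{-cN}.$$

*(ii) $\sup_tE\big[\|X_t-\bar X_t\|^2+\|\alpha_t-\bar\alpha_t\|^2\big]\le C(\varrho_N+\kappa^2)$.*

The quantities to be estimated are bounded, so we may assume that $N$ is large.

### 4.1. Moduli for finite configurations

Let $K_0=1+2\|F\|_\infty+2\|G\|_\infty$ and $\psi_\lambda(r)=\psi(r)+\lambda^2r/4$. Taking $V=0$ in (D1) shows that $\varphi,\psi\ge-K_0$.

Fix a small $\beta>0$. There are smooth odd functions $\varphi_*,\psi_*$, linear on an interval $[-\rho_0,\rho_0]$ and constant for large $r$, such that on $[0,\infty)$
$$\min(\varphi+\beta r,K_0)\le\varphi_*\le\varphi+2\beta r,\qquad \min(\psi_\lambda+\beta r,K_0)\le\psi_*\le\psi_\lambda+2\beta r .$$
For $\varphi_*$, take $(\varphi'(0)+\frac32\beta)r$ near $0$, take $K_0$ for large $r$, and use a partition of unity in between. The construction of $\psi_*$ is the same.

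Let $\Phi_*,\Psi_*$ be the even primitives vanishing at $0$. For $\beta$ small, (D2) applied to $|h|$ gives
$$\int_0^Te^{\lambda t}\big(\tfrac12\dot h^2-\Psi_*(h)\big)dt-e^{\lambda T}\Phi_*(h_T)\ge\frac{c_0}2\int_0^T\dot h^2\,dt \tag{4.2}$$
for all $h\in H^1(0,T)$ with $h_0=0$.

**Lemma 7.** *Let $N$ be large, and let $x,y,\hat x,\hat y\in(\mathbb R^d)^N$ with $\|y\|\le R$ and $x\ne\hat x$. Put*
$$z=x-\hat x,\quad w=y-\hat y,\quad n=z/\|z\|,\quad w^\perp=w-\langle n,w\rangle n,$$
*and $\mathcal E=\mathcal W_2(L^N(\hat x,\hat y),\xi_t)+N^{-1/2}$. Then, with $F$ and $G$ applied coordinatewise to $\hat x$,*
$$\langle n,\mathbf F(x,y)-F(\hat x,\xi_t)\rangle+\frac{\|w^\perp\|^2}{\|z\|}\ge-\psi_*(\|z\|)-\lambda|\langle n,w\rangle|-C\mathcal E, \tag{4.3}$$
*and, for $t=T$,*
$$\langle n,\mathbf G(x)-G(\hat x,\mu_T)\rangle\ge-\varphi_*(\|z\|)-C\mathcal E. \tag{4.4}$$

*Proof.* Spreading the mass of the $i$-th point evenly over the other points gives
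$$\frac1N\sum_i\mathcal W_2^2\big(L^{N,-i}(x,y),L^N(x,y)\big)\le\frac4N\big(\|x\|^2+\|y\|^2\big). \tag{4.5}$$
Since $\|x\|\le C+\|z\|+\mathcal E$, replacing $L^{N,-i}$ by $L^N$ in $\mathbf F$ costs at most $C\mathcal E+\beta\|z\|$ for large $N$.

Let $I$ be uniform on $\{1,\dots,N\}$, and couple $(\hat x^I,\hat y^I)$ optimally with $(X,A)\sim\xi_t$. Apply (D1) with $Z=z^I$ and $V=w^I$. Since $F$ is Lipschitz,
$$\langle n,\mathbf F(x,y)-F(\hat x,\xi_t)\rangle\ge-\psi(\|z\|)-\beta\|z\|-\lambda\|w\|-C\mathcal E .$$
Next,
$$\lambda\|w\|\le\lambda|\langle n,w\rangle|+\frac{\lambda^2\|z\|}4+\frac{\|w^\perp\|^2}{\|z\|}.$$
The left side of (4.3) is also at least $-K_0$. These three facts give (4.3). The proof of (4.4) is the same. ∎

### 4.2. The one-dimensional comparison equation

For $\eta\in[0,1]$ and $\varepsilon\le1$, let $u$ be the bounded smooth solution of
$$\partial_tu+u\,\partial_ru+\frac\varepsilon2\partial_r^2u+\lambda u+\psi_*+\eta=0,\qquad u(T,\cdot)=\varphi_*+\eta. \tag{4.6}$$

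**Lemma 8.** *We have $|u|\le C$ and $|\partial_r^ju|\le C_j\varepsilon^{-j}$. If $\lambda>0$, then $u\ge0$ for $r\ge0$.*

*The equations*
$$\dot p+p^2+\lambda p+\psi_*'(0)=0,\quad p(T)=\varphi_*'(0),\qquad \dot q+(p+\lambda)q+1=0,\quad q(T)=1$$
*have solutions on $[0,T]$, and $p\ge0$ if $\lambda>0$. There are $\rho_1,\eta_1>0$ such that, for each $\eta\le\eta_1$,*
$$u-(pr+\eta q)\to0\quad\text{and}\quad\partial_r^2u\to0$$
*uniformly on $[0,T]\times[-\rho_1,\rho_1]$ as $\varepsilon\to0$.*

*Proof.* The bound on $u$ is the maximum principle. The derivative bounds follow from parabolic regularity for $u(T-\varepsilon s,\varepsilon r)$, whose equation has unit scale and uniformly smooth data.

If $\lambda>0$, the solution for $\eta=0$ is odd, and its data are nonnegative on $r\ge0$. It is therefore nonnegative there, and $u$ increases with $\eta$.

We have $u=\partial_rU^\varepsilon$, where
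$$U^\varepsilon(t,r)=\sup_bE\Big[\int_t^Te^{\lambda(s-t)}\big(\Psi_*(y_s)+\eta y_s-\tfrac12b_s^2\big)ds+e^{\lambda(T-t)}\big(\Phi_*(y_T)+\eta y_T\big)\Big]$$
and $dy=b\,ds+\sqrt\varepsilon\,dB$, $y_t=r$. This formula shows that $|U^\varepsilon-U^0|\le C\sqrt\varepsilon$, and that $U^\varepsilon$ is semiconvex in $r$, uniformly in $\varepsilon$.

For $\varepsilon=0$, write $y=r+h$ and extend $h$ by zero to $[0,t]$. We have $|\Phi_*(r+h)-\Phi_*(r)-\Phi_*(h)|\le C|r||h|$, and likewise for $\Psi_*$. By (4.2), the reward of $h$ minus the reward of $h=0$ is thus at most
$$-c\int\dot h^2+C(|r|+\eta)\sup|h|.$$
So only paths with $\sup|y|\le C(|r|+\eta)$ compete.

The same holds when $\varphi_*,\psi_*$ are replaced by their linear parts, because (4.2) passes to these by scaling $h$. This linear-quadratic problem is therefore coercive for every initial time. Hence $p$ and $q$ exist on $[0,T]$, and the sign of $p$ follows from its equation. For $|r|\le2\rho_2$ and $\eta\le\eta_1$, with $\rho_2\le\rho_0$ and $\eta_1$ small, the two problems have the same value. There $\partial_rU^0=pr+\eta q$.

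Semiconvexity now implies that $e:=u-pr-\eta q\to0$ uniformly on $|r|\le\rho_2$. On this strip,
$$\partial_te+u\,\partial_re+\frac\varepsilon2\partial_r^2e+(p+\lambda)e=0,\qquad e(T,\cdot)=0,$$
and $|u|\le C(|r|+\eta)+o(1)$. Choose $\rho_1$ small and decrease $\eta_1$. By Gronwall's inequality, the diffusion $dy=u\,ds+\sqrt\varepsilon\,dB$ started in $[-2\rho_1,2\rho_1]$ leaves the strip with probability at most $Ce^{-c/\varepsilon}$. The Feynman–Kac formula gives $|e|\le Ce^{-c/\varepsilon}$ for $|r|\le2\rho_1$. Interpolating with $|\partial_r^3e|\le C\varepsilon^{-3}$ yields $\partial_r^2u=\partial_r^2e\to0$. ∎

### 4.3. The guide

Fix $\delta\in(0,1)$. Mollify $f(\cdot,\xi_t)$ and $g(\cdot,\mu_T)$ in $x$. This gives $f^\delta(t,\cdot)$ and $g^\delta$, with gradients $F^\delta,G^\delta$ within $\delta$ of $F(\cdot,\xi_t),G(\cdot,\mu_T)$. Define
$$a(t,x)=\sigma^2\nabla\log E\exp\Big(-\sigma^{-2}\Big[g^\delta(x+\sigma W^1_{T-t})+\int_t^Tf^\delta(s,x+\sigma W^1_{s-t})\,ds\Big]\Big).$$
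By the Cole–Hopf transformation,
$$\partial_ta+(a\cdot\nabla)a+\frac{\sigma^2}2\Delta a=F^\delta,\qquad a(T,\cdot)=-G^\delta .$$
Differentiating the formula shows that $|a|+|\nabla a|\le C$, independently of $\delta$, and that $|\nabla^2a|\le C_\delta$.

For a single copy of the equilibrium, $\bar\alpha_t-a(t,\bar X_t)$ has terminal value $O(\delta)$ and drift $-\nabla a\,(\bar\alpha_t-a(t,\bar X_t))+O(\delta)$. Hence
$$|\bar\alpha^i_t-a(t,\bar X^i_t)|\le C\delta\quad\text{a.s.} \tag{4.7}$$
Let $\nu_t$ be the law of the diffusion with generator $\mathcal A_t=a\cdot\nabla+\frac{\sigma^2}2\Delta$ started from $\mu_0$. By (4.7), the image of $\nu_t$ under $x\mapsto(x,a(t,x))$ is within $C\delta$ of $\xi_t$.

**Lemma 9.** *There are $\gamma>0$ and finitely many functions $v_1=|x|^2$ and $v_2,\dots,v_k\in C_c^\infty(\mathbb R^d)$ with the following property. If a continuous curve $\pi$ in $\mathcal P_2(\mathbb R^d)$ satisfies $\mathcal W_2(\pi_0,\mu_0)\le\gamma$ and*
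$$\Big|\int v_j\,d(\pi_t-\pi_0)-\int_0^t\!\!\int\mathcal A_sv_j\,d\pi_s\,ds\Big|\le\gamma\qquad(t\le T,\ j\le k),$$
*then $\sup_t\mathcal W_2(\pi_t,\nu_t)\le\delta$.*

*Proof.* Let $(v_j)_{j\ge2}$ be dense in $C_c^2$ for the $C^2$ norm. Suppose that $\pi^k$ is a counterexample with $\gamma=1/k$, for every $k$.

The inequality for $v_1$ bounds the second moments uniformly. The other inequalities give asymptotic equicontinuity in time. So a subsequence converges in $\mathcal W_1$, uniformly in $t$, to a solution of the Fokker–Planck equation from $\mu_0$. By uniqueness, this solution is $\nu$.

The function $\mathcal A_sv_1=2a\cdot x+\sigma^2d$ has linear growth. The inequality for $v_1$ therefore shows that the second moments also converge uniformly. Thus the convergence holds in $\mathcal W_2$, a contradiction. ∎

Fix a mesh $\tau>0$, and let $\lfloor t\rfloor$ be the last grid point not exceeding $t$. Define the guide $\hat X$, one grid interval at a time, by $\hat X_0=X_0$ and
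$$d\hat X_t=\hat\alpha_t\,dt+\sigma(I-\Pi_t)\,dW_t,\qquad \hat\alpha^i_t=a(t,\hat X^i_t).$$
Here $\Pi_t$ is the orthogonal projection of $(\mathbb R^d)^N$ onto the span of the $k+1$ vectors
$$X_{\lfloor t\rfloor}-\hat X_{\lfloor t\rfloor}\qquad\text{and}\qquad\big(\nabla v_j(\hat X^i_{\lfloor t\rfloor})\big)_{i\le N},\quad j\le k .$$
Its diagonal blocks $\Pi^{ii}$ are nonnegative matrices with total trace at most $k+1$.

Below, $C$ is independent of $\eta,\delta,N,\tau$. The constant $C_\delta$ may depend on $\delta$, and $C_N$ on everything except $\tau$. We write $o_\tau$ for a quantity that tends to zero as $\tau\to0$ with everything else fixed. We take $\kappa\le\delta$, and $N$ large depending on $\eta$ and $\delta$.

Apply Itô's formula to $\int v_j\,dL^N(\hat X_t)$. The drift differs from $\int\mathcal A_tv_j\,dL^N(\hat X_t)$ by at most $C_\delta/N$. The martingale part has quadratic variation
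$$\varepsilon\int_0^T\|(I-\Pi_t)\nabla v_j(\hat X_t)\|^2dt\le C_\delta\int_0^T\|\hat X_t-\hat X_{\lfloor t\rfloor}\|^2dt,$$
whose expectation is $o_\tau$.

Let $\Omega_0=\{\mathcal W_2(L^N(X_0),\mu_0)\le\gamma\}\in\mathcal F_0^N$. Lemma 9 provides an event $\Omega_\tau\subset\Omega_0$ such that
$$P(\Omega_0\setminus\Omega_\tau)=o_\tau,\qquad \sup_t\mathcal W_2\big(L^N(\hat X_t,\hat\alpha_t),\xi_t\big)\le C\delta\quad\text{on }\Omega_\tau. \tag{4.8}$$

Put $Z=X-\hat X$ and $w=\alpha-\hat\alpha$. Then
$$dZ=w\,dt+\sigma\Pi\,dW,\qquad dw=H\,dt+\zeta\,dW$$
for some process $H$ and some square integrable matrix process $\zeta$. The drift of $\hat\alpha^i$ is $F^\delta(t,\hat X^i)-\frac{\sigma^2}2\operatorname{tr}(\Pi^{ii}\nabla^2a)$, and the trace terms have $\|\cdot\|$-norm at most $C_\delta N^{-1/2}$. Therefore
$$\big\|H_t-\mathbf F(X_t,\alpha_t)+F(\hat X_t,\xi_t)\big\|+\big\|w_T+\mathbf G(X_T)-G(\hat X_T,\mu_T)\big\|\le C\delta. \tag{4.9}$$
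In particular $\|w\|+\|H\|\le C$.

### 4.4. Proof of Theorem 6(i)

Fix $\eta\in(0,\eta_1]$. The parameter $\delta$ will be small in terms of $\eta$. Let $\ell=\sqrt\delta$.

Choose a smooth convex nondecreasing function $\chi$ with $\chi=\ell$ on $[0,\ell/2]$ and $\chi(s)=s$ for $s\ge2\ell$. The function $\mathcal D(z)=\chi(\|z\|)$ is smooth and convex. Its second and third derivatives for the norm $\|\cdot\|$ are bounded by $C_\delta$, independently of $N$. With gradients taken for $\langle\cdot,\cdot\rangle$, put
$$D_t=\mathcal D(Z_t),\qquad \theta_t=\langle\nabla\mathcal D(Z_t),w_t\rangle+\delta\|w_t\|^2 .$$
We abbreviate $\chi'(\|Z_t\|)\in[0,1]$ to $\chi'$, and use the notation $n,w^\perp$ of Lemma 7.

*Step 1: the radial velocity.* Let $(e_l)$ be the standard basis of $\mathbb R^{Nd}$. Then $\sum_l\|\Pi e_l\|^2\le(k+1)/N$. The drift of $\theta$ is
$$\begin{aligned}&\nabla^2\mathcal D[w,w]+\langle\nabla\mathcal D,H\rangle+2\delta\langle w,H\rangle\\ &\quad+\sum_l\Big(\frac{\sigma^2}2\nabla^3\mathcal D[\Pi e_l,\Pi e_l,w]+\sigma\nabla^2\mathcal D[\Pi e_l,\zeta e_l]+\delta\|\zeta e_l\|^2\Big).\end{aligned}$$
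By Young's inequality, the sum over $l$ is at least $-C_\delta/N$. This is the purpose of the term $\delta\|w\|^2$ in $\theta$.

Convexity of $\chi$ gives $\nabla^2\mathcal D[w,w]\ge\chi'\|w^\perp\|^2/\|Z\|$, and we have $\nabla\mathcal D=\chi'n$. By (4.3), (4.8) and (4.9), on $\Omega_\tau$ the drift is therefore at least
$$-\chi'\psi_*(\|Z\|)-\lambda|\theta|-C\delta.$$
It is at least $-C$ everywhere.

Moreover $|\chi'(s)\psi_*(s)-\psi_*(\chi(s))|\le C\ell$ for all $s\ge0$, and likewise for $\varphi_*$. Using (4.4) at time $T$, we obtain
$$\begin{aligned}\operatorname{drift}(\theta)&\ge-\psi_*(D)-\lambda|\theta|-C\ell-C1_{\Omega_\tau^c},\\ \theta_T&\le\varphi_*(D_T)+C\ell+C1_{\Omega_\tau^c}.\end{aligned} \tag{4.10}$$

*Step 2: the distance.* Define
$$r_t=\ell+\int_0^t\theta_s\,ds+\mathcal M_t,\qquad \mathcal M_t=\sigma\int_0^t\langle\nabla\mathcal D(Z_s),\Pi_s\,dW_s\rangle .$$
The second-order term in Itô's formula for $D$ is at most $C_\delta/N$. Hence $|r_t-D_t|\le C\delta$ almost surely. Since $D\ge\sqrt\delta$, we have $r\ge0$ for small $\delta$.

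The projection $\Pi_t$ fixes $\nabla\mathcal D(Z_{\lfloor t\rfloor})$, and $\nabla\mathcal D$ is Lipschitz. Thus
$$d\langle\mathcal M\rangle_t=\varepsilon\big((\chi')^2+j_t\big)dt\le\varepsilon\,dt,\qquad E\int_0^T|j_t|\,dt=o_\tau . \tag{4.11}$$

*Step 3: comparison.* Let $Q_t=\theta_t-u(t,r_t)$. By (4.6) and (4.11), the drift of $u(t,r_t)$ is
$$-\lambda u-\psi_*(r)-\eta+Q\,\partial_ru+\frac\varepsilon2\big((\chi')^2-1+j\big)\partial_r^2u .$$
If $\chi'\ne1$, then $0\le r\le3\ell\le\rho_1$, and there $|\partial_r^2u|\le1$ by Lemma 8. So the term containing $(\chi')^2-1$ has size at most $\varepsilon\le\delta$. Also $\lambda(|\theta|-u)\le\lambda|Q|$, because $u(t,r_t)\ge0$ when $\lambda>0$.

Choose $\delta$ so small that all errors of order $\ell$ total at most $\eta$. Then (4.10) gives
$$\operatorname{drift}(Q)\ge-C_N\big(|Q|+|j|+1_{\Omega_\tau^c}\big),\qquad Q_T\le C1_{\Omega_\tau^c}.$$
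Apply Tanaka's formula to $Q^+$, multiply by $1_{\Omega_0}$ and take expectations. By (4.8) and (4.11),
$$E[1_{\Omega_0}Q_t^+]\le C_N\int_t^TE[1_{\Omega_0}Q_s^+]\,ds+o_\tau .$$
Gronwall's inequality yields
$$\sup_tE[1_{\Omega_0}Q^+_t]=o_\tau. \tag{4.12}$$
The size of $C_N$ is harmless, since $\tau\to0$ with $N$ fixed.

*Step 4: conclusion.* As long as $r\le\rho_1$, Lemma 8 gives $\theta\le C(r+\eta)+Q^+$. Consider the event on which $\int_0^TQ^+dt\le\eta$ and $\sup|\mathcal M|\le\eta$. On it, Gronwall's inequality gives $\sup r\le C\eta$, provided $\eta$ is so small that $C\eta<\rho_1$. Then also $\sup_t\|Z_t\|\le C\eta$. By (4.11),
$$P(\sup|\mathcal M|>\eta)\le2e^{-\eta^2/(2\varepsilon T)}.$$

It remains to compare $\hat X$ with $\bar X$. Let $\mathcal N_t=\sigma\int_0^t\Pi\,dW$. By (4.7) and Gronwall's inequality,
$$\sup_t\|\bar X_t-\hat X_t\|\le C\Big(\delta+\sup_t\|\mathcal N_t\|\Big).$$
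The process $(\eta^2+\|\mathcal N\|^2)^{1/2}$ starts at $\eta$. Its drift is at most $C_\delta/(\eta N)$, and its quadratic variation is at most $\varepsilon T$. For large $N$, therefore,
$$P(\sup\|\mathcal N\|>3\eta)\le e^{-\eta^2/(2\varepsilon T)}.$$

Together with (4.12), these bounds give
$$P\Big(\Omega_0\cap\Big\{\sup_t\|X_t-\bar X_t\|>C\eta\Big\}\Big)\le3e^{-\eta^2N/(2\sigma^2T)}+o_\tau .$$
The left side does not depend on $\tau$. Let $\tau\to0$, having chosen $\eta$ with $C\eta\le\rho$, and take $\kappa_0=\delta$. ∎

### 4.5. Proof of Theorem 6(ii)

Apply (i) with $\rho=\rho_0$. We may assume $\kappa\le\kappa_0$. In this subsection put
$$Z=X-\bar X,\quad w=\alpha-\bar\alpha,\quad s=\|Z\|,\quad \mathcal E_t=\mathcal W_2(L^N(\bar X_t,\bar\alpha_t),\xi_t)+N^{-1/2}+\kappa .$$
Then $dZ=w\,dt$, and $s$ and $\|w\|$ are bounded. By (i) and Markov's inequality, the event $\mathcal B=\{\sup_ts_t>\rho_0\}$ has probability at most $C\varrho_N$.

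Let $S=\langle Z,w\rangle-ps^2$, with $p$ as in Lemma 8, and let $y=\langle n,w\rangle$. Then $S=s(y-ps)$. When $0<s\le\rho_0$, inequality (4.3) and the equation for $p$ give
$$\begin{aligned}\operatorname{drift}(S)&\ge y^2-\psi_*'(0)s^2-\lambda s|y|-\dot ps^2-2psy-Cs\mathcal E\\&=(y-ps)^2-\lambda s(|y|-ps)-Cs\mathcal E\\&\ge-\lambda|S|-Cs\mathcal E .\end{aligned}$$
The drift is nonnegative when $s=0$, and is always at least $-C$. By (4.4), $S_T\le Cs_T\mathcal E_T+C1_{\mathcal B}$.

Put $x=\sup_tEs_t^2$. The formulas of Tanaka and Gronwall give
$$\sup_tES_t^+\le C\sqrt{x(\varrho_N+\kappa^2)}+C\varrho_N .$$
Since $\frac d{dt}s^2=2S+2ps^2$ and $s_0=0$, the same bound holds for $x$. Hence $x\le C(\varrho_N+\kappa^2)$.

Finally, (A) and (4.5) show that $\|w_T\|\le C(s_T+\mathcal E_T)$, and that the drift of $w$ has norm at most $C(s+\|w\|+\mathcal E)$. Backward Gronwall gives $\sup_tE\|w_t\|^2\le C(\varrho_N+\kappa^2)$. ∎

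## 5. Approximation of the mean field game

### 5.1. Proofs of Theorem 1 and Corollary 2

By Proposition 5, a Nash equilibrium solves (4.1) with $\vartheta=0$. So Theorem 6(i) gives (2.2).

The solution of (3.1) is unique, and hence equivariant under relabeling of the players. It follows that
$$E|\alpha^i_t-\bar\alpha^i_t|^2=E\|\alpha_t-\bar\alpha_t\|^2.$$
Now (2.1) follows from Theorem 6(ii) and (1.1).

The system (3.1) always has a solution, and Theorem 6 compares it with every dominant equilibrium. Since $\varrho_N\to0$, two dominant equilibria coincide, which is (a). Part (b) is contained in Proposition 5. In (c), the first-order condition has the form (4.1), so Theorem 6(ii) applies.

For the corollary, note that $\mathcal W_2(\mathcal L(X+Z),\mu_T)\le r$. By convexity,
$$E\big[Z\cdot(G(X+Z,\mu_T)-G(X,\mu_T))\big]\ge0.$$
Thus (D1) holds with $\varphi$, $\psi=0$ and $\lambda=0$. Condition (D2) follows from (1.3) and $r_T^2\le T\int\dot r^2$.

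For the last assertion, pick $\rho'\in(KT/2,\rho)$. Let $\varphi$ vanish on $[0,\rho']$, equal $K$ on $[\rho,\infty)$, and be affine in between. Then
$$\Phi(r)\le K(r-\rho')^+\le\frac{Kr^2}{4\rho'},$$
which gives (1.3). ∎

### 5.2. Proof of Theorem 3

When the population mean is zero, both costs vanish, so $\bar\alpha=0$ is an equilibrium. Condition (D1) holds because $E[Z]\,\varphi(E[Z])\le r\varphi(r)$, and likewise for $\psi$. The costs are linear in $x$, so the Nash equilibrium exists and is unique.

Let $M$ and $A$ be the averages of the states and of the controls. Then $dM=A\,dt+\sqrt\varepsilon\,dB$ for a Brownian motion $B$. The mean without player $i$ differs from $M$ by $(M-X^i)/(N-1)$.

Fix $\eta>0$. By (3.1), $A_t\ge A'_t-\Xi_t$, where
$$A'_t=E\Big[\varphi(M_T)-\eta+\int_t^T\psi(M_s)\,ds\,\Big|\,\mathcal F_t^N\Big],$$
$$\Xi_t=E\Big[\Big(\frac CN\big(1+\sup_s\|W_s\|\big)-\eta\Big)^+\Big|\,\mathcal F^N_t\Big].$$
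Gaussian tail bounds give $E\,\Xi_t\le Ce^{-cN^3}$.

Define
$$\Lambda_t(y)=\Phi(y_T)-\eta y_T+\int_t^T\Psi(y_s)\,ds,\qquad h(t,r)=E\exp\big(\varepsilon^{-1}\Lambda_t(r+\sqrt\varepsilon(B_\cdot-B_t))\big).$$
The function $u=\varepsilon\,\partial_r\log h$ solves
$$\partial_tu+u\,\partial_ru+\frac\varepsilon2\partial_r^2u+\psi=0,\qquad u(T,\cdot)=\varphi-\eta.$$
Since $\varphi$ and $\psi$ are bounded, Lipschitz and nondecreasing, differentiating the formula gives $0\le\partial_ru\le CN$.

The process $Q=u(t,M)-A'$ vanishes at time $T$. Its drift is
$$(A-u)\,\partial_ru\ge-CN(|Q|+\Xi).$$
Hence $EQ^+_t\le Ce^{CN-cN^3}$.

Let $y$ solve $dy=u(t,y)\,dt+\sqrt\varepsilon\,dB$ with $y_0=0$. We have $A\ge u(t,M)-Q^+-\Xi$. Gronwall's inequality therefore gives $E\sup_t(y_t-M_t)^+\to0$.

The law of $y$ is that of $\sqrt\varepsilon B$, weighted by $e^{\Lambda_0/\varepsilon}/h(0,0)$. On $\{\sup y\le2\rho\}$ we have $\Lambda_0(y)\le C\rho-\eta y_T$. Thus
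$$P(\sup y\le2\rho)\le\frac{\exp\big((C\rho+\eta^2T/2)/\varepsilon\big)}{h(0,0)} .$$
Let $r$ be a path with $\mathcal I(r)<0$. The Cameron–Martin formula and Jensen's inequality give
$$\liminf_{\varepsilon\to0}\varepsilon\log h(0,0)\ge-\mathcal I(r)-\eta r_T.$$
For $\eta$ and $\rho$ small, $P(\sup y\le2\rho)$ therefore tends to zero, and so $P(\sup M\ge\rho)\to1$. ∎

### 5.3. Proof of Proposition 4

(a) Let $w$ be a variation of the control. Put $Z_t=\int_0^tw_s\,ds$ and $r_t=E[|Z_t|^2]^{1/2}$, so that $\dot r_t^2\le E|w_t|^2$.

Expand $\mathscr J(\bar\alpha+w)$ along the segment $\bar\alpha+sw$, $s\in[0,1]$. The first-order terms cancel by (3.2). By (D1), the terminal remainder is at least
$$-\int_0^1r_T\,\varphi(sr_T)\,ds=-\Phi(r_T),$$
and the running remainder is bounded in the same way. Thus
$$\mathscr J(\bar\alpha+w)-\mathscr J(\bar\alpha)\ge\mathcal I(r)+\frac12\int_0^T\big(E|w_t|^2-\dot r_t^2\big)dt .$$
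By (D2), this is positive unless $w=0$.

(b) Identify $\mathbb R^2$ with $\mathbb C$. Take $T=1$, $\mu_0=\delta_0$, $f=0$ and $\mathscr G(\mu)=-2\log\cosh|m(\mu)|$. Then
$$G(x,\mu)=-b(m(\mu)),\qquad b(z)=2\tanh(|z|)\,\frac z{|z|}.$$
The control $0$ is an equilibrium. It is not a minimizer, since small nonzero constant controls have lower potential.

In the $N$-player game, replace $b$ by $(1+\mathrm i\kappa_N)b$. The costs remain linear in $x$, so the Nash equilibrium exists and is unique. With $M,A,B$ as in Section 5.2, the process $A$ is a bounded martingale, and
$$A_T=(1+\mathrm i\kappa_N)\,b(M_T)+O(1/N)\quad\text{in }L^2.$$
Writing $*$ for complex conjugation,
$$E[M_T^*A_T]=E\int_0^T|A_t|^2dt+\sqrt\varepsilon\,E[B_T^*A_T].$$
Taking imaginary parts gives
$$\kappa_N\,E\big[|M_T|\tanh|M_T|\big]\le CN^{-1/2}.$$
So $M_T\to0$ in probability. By (3.1), $\sup_tE|\alpha^i_t|^2\to0$ for each $i$. ∎
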